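\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of existence and branching representation\\
for nonlocal semilinear parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Penent and Privault which represents, by marked random trees, the solution $u$ and the gradient $\nabla u$ of a nonlocal parabolic PDE whose nonlinearity is polynomial in $(u,\nabla u)$. Their moment bounds and their local existence theorem are recovered as well, under the original hypotheses. The argument rests on one identity for the supremum norm of the tree functional. Read in one direction, it justifies differentiating the Duhamel formula. Read in the other, it bounds the moments by induction. No approximation, continuity argument or theory of Volterra equations is needed. We also find that their integral condition on the Bernstein function is necessary for the representation of the gradient, except when the nonlinear term vanishes.
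\end{abstract}

\section{Introduction}

The fractional Laplacian, and more generally the generator of a subordinated Brownian motion, describes diffusion with jumps. Writing the solution of a semilinear equation driven by such an operator as an expectation gives both an existence proof and a Monte Carlo method.

\medskip

Representations by branching particles go back to \citet{skorokhod} and \citet{mckean}, and were developed in Fourier variables by \citet{lejan}. Polynomial gradient terms were included by \citet{hlottw}, who mark the particles that stand for derivatives and give them weights of the type used in \citet{fournie}. \citet{pp}, referred to below as [PP], carried this construction over to nonlocal operators. For related work, see \citet{agarwal} and \citet{pp2} on elliptic problems, and \citet{huang} on non-polynomial nonlinearities.

\medskip

The purpose of this paper is to simplify the proof of the main result of [PP]. Let $\eta$ be a Bernstein function with $\eta(0^+)=0$, let $m\in\{0,\ldots,d\}$, and write $\partial_i:=\partial/\partial x_i$. The equation, posed on $[0,T]\times\real^d$, is
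\begin{equation}\label{pde}
\partial_t u-\eta(-\Delta/2)u+f(t,x,u,\partial_1u,\ldots,\partial_mu)=0,
\qquad u(T,\cdot)=\phi,
\end{equation}
where
$$
f(t,x,z_0,\ldots,z_m)=\sum_{l\in\cL_m}c_l(t,x)z_0^{l_0}\cdots z_m^{l_m}
$$
and $\cL_m\subset\mathbb{N}^{m+1}$ is finite. We put $|l|:=l_0+\cdots+l_m$, and use $\Vert\cdot\Vert$ for the Euclidean norm and $|\cdot|_\infty$ for the supremum norm. The standing assumption of [PP] is in force throughout.

\medskip
\noindent
{\bf Assumption ($A$):} {\em Each $c_l$ is a bounded Borel function, and $\phi$ is bounded and Lipschitz with constant $L$.}

\medskip
\noindent
Let $P_r:=e^{-r\eta(-\Delta/2)}$. An \emph{integral solution} of \eqref{pde} is a function $u$ whose derivatives $\partial_1u,\ldots,\partial_mu$ exist on $[0,T)\times\real^d$, and such that
\begin{equation}\label{duhamel}
u(t,x)=P_{T-t}\phi(x)+\int_t^TP_{s-t}\big[f(\cdot,\cdot,u,\partial_1u,\ldots,\partial_mu)(s,\cdot)\big](x)\,ds
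\end{equation}
for all $(t,x)\in[0,T]\times\real^d$.

\medskip

The main result of [PP] is Theorem~\ref{t1} below. It states that if certain functionals $\cH_{t,x,i}$ of a random tree are suitably integrable, then $u(t,x):=\E[\cH_{t,x,0}]$ is an integral solution and $\partial_iu(t,x)=\E[\cH_{t,x,i}]$. Theorem~\ref{t2} supplies this integrability for small $T$, and the two combine into the following statement. All three theorems are due to Penent and Privault, and they keep the numbers they have in [PP].

\begin{theorem}\label{t0}
Let Assumption~($A$) hold, and let $\eta$ satisfy
\begin{equation}\label{cd}
\int_{\lambda_0}^\infty\frac{d\lambda}{\sqrt\lambda\,\eta(\lambda)}<\infty
\quad\mbox{for some }\lambda_0>0.
\end{equation}
Then \eqref{pde} has an integral solution on $[0,T]$ for every sufficiently small $T>0$.
\end{theorem}

For the fractional Laplacian, the proof gives an explicit horizon.

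\begin{corollary}\label{c0}
Let $\eta(\lambda)=(2\lambda)^{\alpha/2}$ with $\alpha\in(1,2]$. An integral solution exists on $[0,T]$ as soon as, for some $R>0$,
$$
\max\big\{|\phi|_\infty,L\sqrt d\big\}
+\max\left\{T,\frac{2\Gamma(1/\alpha)}{\pi(\alpha-1)}T^{1-1/\alpha}\right\}
\sum_{l\in\cL_m}|c_l|_\infty R^{|l|}\leq R.
$$
\end{corollary}

The proof in [PP] has two technical parts. For the representation, an integration by parts formula is proved for smooth functions, extended by approximation, and applied to the nonlinear term, which must be continuous for this purpose. For the integrability, a system of singular Volterra equations is derived and treated with the comparison and maximal solution theorems of \citet{miller}, whose hypotheses have to be verified. The arguments of \citet{hlottw} and of the later paper \citet{pp2} also go through continuity, which they obtain from continuous coefficients and from moments of order greater than one.

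\medskip

Here both parts are replaced by the identity \eqref{key}, which holds because a supremum over $\real^d$ is unchanged by the displacement of the first particle. It turns the hypothesis of Theorem~\ref{t1} into the dominating function needed to differentiate \eqref{duhamel}, and it reduces Theorem~\ref{t2} to an inequality between numbers. Nothing beyond standard measure theory is used. The proof also settles two points that are left implicit in [PP]: the treatment of coefficients that are only measurable, and the exchange of $\partial_i$ with the time integral.

\medskip

The individual tools are not new. The trees, the functional and the conditioning on the first particle are taken from \citet{hlottw} and [PP]. Differentiating the Gaussian density is the likelihood ratio method, see \citet{broadie}, and derivative formulas obtained by conditioning on a subordinator appear in \citet{kawai} and \citet{zhang}. Truncation of trees and comparison with a majorant are familiar from \citet{bhattacharya}, \citet{blomker} and \citet{agarwal}. Existence alone is classically obtained by a contraction argument, see \citet{droniou} and \citet{jakobsen} for related equations. A brief version of that argument, which gives no representation, closes the paper.

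\medskip

Section~\ref{s2} describes the trees. The representation theorem is proved in Section~\ref{s3}, and Section~\ref{s4} contains the moment bound and the proofs of Theorem~\ref{t0} and Corollary~\ref{c0}.

\subsubsection*{Subordinators and Gaussian weights}

Let $(S_r)_{r\geq0}$ be a subordinator with $\E[e^{-\lambda S_r}]=e^{-r\eta(\lambda)}$. We take $\eta$ unbounded, which means that $S_r>0$ a.s.\ for $r>0$. This follows from \eqref{cd}, and without it neither the heat kernel nor the weights of [PP] are defined. Given a standard Gaussian vector $N$ in $\real^d$ independent of $S$, set
$$
Z_r:=\sqrt{S_r}\,N,\qquad W^0_r:=1,\qquad W^i_r:=\frac{N_i}{\sqrt{S_r}},\quad i=1,\ldots,d.
$$
Then $Z_r$ has a density and characteristic function $e^{-r\eta(\Vert\xi\Vert^2/2)}$, so that $P_r\psi(x)=\E[\psi(x+Z_r)]$. From $\Gamma(p/2)\sigma^{-p/2}=\int_0^\infty e^{-\lambda\sigma}\lambda^{p/2-1}d\lambda$ we get
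\begin{equation}\label{mom}
\E\big[|W^i_r|^p\big]=\frac{\E[|N_1|^p]}{\Gamma(p/2)}\int_0^\infty e^{-r\eta(\lambda)}\lambda^{p/2-1}d\lambda,
\qquad i=1,\ldots,d.
\end{equation}
In particular, $w(r):=\E[|W^1_r|]\in(0,\infty]$ is non-increasing, and
\begin{equation}\label{intw}
\int_0^Tw(r)\,dr=\frac{\sqrt2}{\pi}\int_0^\infty\frac{1-e^{-T\eta(\lambda)}}{\sqrt\lambda\,\eta(\lambda)}\,d\lambda.
\end{equation}
The last integrand is at most $T/\sqrt\lambda$, and it is equivalent to $1/(\sqrt\lambda\,\eta(\lambda))$ at infinity. Hence \eqref{cd} holds if and only if $w$ is integrable on $(0,T)$.

\section{Marked random trees}\label{s2}

Fix a probability density $\rho>0$ on $(0,\infty)$, with tail $\overline F(r):=\int_r^\infty\rho(s)ds$, and positive probabilities $(q_l)_{l\in\cL_m}$. Let $\tau$ have density $\rho$ and let $I$ have law $q$, with $\tau,I,S,N$ independent. Every label $k=(1,k_2,\ldots,k_n)$ receives an independent copy $(\tau_k,I_k,S^k,N^k)$ of $(\tau,I,S,N)$. The variables of the root $(1)$ are written without a label.

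\subsubsection*{Branching rule}

A particle $k$ is born at a time $s_k<T$ and a position $y_k$, with a mark $\theta_k$. Its lifespan and its final position are
$$
r_k:=\min(\tau_k,T-s_k),\qquad y'_k:=y_k+\sqrt{S^k_{r_k}}\,N^k.
$$
\begin{itemize}
\item If $\tau_k\geq T-s_k$, the particle has no children, and we write $k\in\cK^\partial$.
\item Otherwise we write $k\in\cK^\circ$. If $I_k=l$, the children $(k,1),\ldots,(k,|l|)$ are born at $(s_k+r_k,y_k')$. Their marks are assigned in increasing order, the mark $j$ being used $l_j$ times.
\end{itemize}

\begin{definition}
For $(t,x)\in[0,T)\times\real^d$ and $i\in\{0,\ldots,d\}$, we let $\mathcal{T}_{t,x,i}$ be the tree generated by this rule from a root born at $(t,x)$ with the mark $i$.
\end{definition}

The genealogy does not depend on $x$, and all marks other than that of the root are at most $m$. In [PP], the displacement of particle $k$ is an independent Brownian motion evaluated at time $S^k_{r_k}$. By Brownian scaling, the two constructions have the same law for each $t$, jointly in $x$ and $i$.

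\section{Representation of the solution and its gradient}\label{s3}

Let $\mathcal W_k:=1$ if $\theta_k=0$, and $\mathcal W_k:=(y'_k-y_k)_{\theta_k}/S^k_{r_k}$ otherwise. The functional denoted by $\cH_\phi(\mathcal T_{t,x,i})$ in [PP] is
$$
\cH_{t,x,i}:=\prod_{k\in\cK^\circ}\frac{c_{I_k}(s_k+r_k,y'_k)\,\mathcal W_k}{q_{I_k}\,\rho(r_k)}
\prod_{k\in\cK^\partial}\frac{\big(\phi(y'_k)-\phi(y_k)\one_{\{\theta_k\neq0\}}\big)\mathcal W_k}{\overline F(r_k)}.
$$
We set it to $0$ if the tree is infinite. This event is known to be negligible, but we will not need that fact. The functional is jointly measurable in $(t,x,\omega)$. The suprema over $\real^d$ below are therefore universally measurable, and are integrated against completed measures.

\medskip

Separating the factor of the root gives
\begin{equation}\label{root}
\cH_{t,x,i}=\one_{\{\tau\geq T-t\}}\frac{\Phi_i(t,x)}{\overline F(T-t)}
+\one_{\{\tau<T-t\}}\frac{W^i_\tau}{\rho(\tau)}\,G(t+\tau,x+Z_\tau),
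\end{equation}
where
\begin{equation}\label{G}
\Phi_i(t,x):=\big(\phi(x+Z_{T-t})-\phi(x)\one_{\{i\neq0\}}\big)W^i_{T-t},
\qquad
G(s,y):=\frac{c_I(s,y)}{q_I}\prod_{j=1}^{|I|}\cH^{(j)}_{s,y,\theta_{(1,j)}}.
\end{equation}
Here $\cH^{(j)}$ is the copy of the random field $\cH$ built from the label $(1,j)$ and its descendants, and the marks $\theta_{(1,j)}$ are determined by $I$. These copies are independent of each other and of the variables of the root. In particular, the field $G$ is independent of $(\tau,S,N)$.

\medskip

Let $p\geq1$. Since $\Vert Z_r\Vert\,|W^i_r|=\Vert N\Vert\,|N_i|$ for $i\geq1$, we have
\begin{equation}\label{leaf}
\E\Big[\sup_x|\Phi_i(t,x)|^p\Big]\leq a_p:=\max\big\{|\phi|_\infty^p,\ L^p\,\E\big[\Vert N\Vert^p|N_1|^p\big]\big\},
\qquad i=0,\ldots,d.
\end{equation}
As $x$ runs over $\real^d$, so does $x+Z_\tau$. Taking the supremum in \eqref{root} and applying Tonelli's theorem thus gives the following \emph{equality} in $[0,\infty]$, with $0\cdot\infty=0$:
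\begin{equation}\label{key}
\E\Big[\sup_x|\cH_{t,x,i}|^p\Big]
=\frac{\E\big[\sup_x|\Phi_i(t,x)|^p\big]}{\overline F(T-t)^{p-1}}
+\int_0^{T-t}\frac{\E[|W^i_r|^p]}{\rho(r)^{p-1}}\,\E\Big[\sup_y|G(t+r,y)|^p\Big]dr.
\end{equation}

\begin{theorem}\label{t1}
Let $m_0\in\{m,\ldots,d\}$, and suppose that for every $t\in[0,T)$,
\begin{align}
\label{IC}
\E\Big[\sup_{x\in\real^d}|\cH_{t,x,i}|\Big]&<\infty,\qquad i=0,\ldots,m,\\
\label{IC2}
\E\big[|\cH_{t,x,i}|\big]&<\infty,\qquad x\in\real^d,\quad i=m+1,\ldots,m_0.
\end{align}
Then $u(t,x):=\E[\cH_{t,x,0}]$, with $u(T,\cdot):=\phi$, is an integral solution of \eqref{pde}. Its derivatives $\partial_1u,\ldots,\partial_{m_0}u$ exist at every point of $[0,T)\times\real^d$, and
$$
\partial_iu(t,x)=\E[\cH_{t,x,i}],\qquad i=1,\ldots,m_0.
$$
\end{theorem}

The gradient formula has to be read for $t<T$ in [PP] too, because at $t=T$ the weight is $0/0$ and $\phi$ need not be differentiable.

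\medskip

We first treat the linear equation with a Borel source term $g$ on $[0,T)\times\real^d$. Let $\gamma(s)$ be the essential supremum of $|g(s,\cdot)|$ and, whenever the integral converges absolutely, set
$$
\Lambda_ig(t,x):=\E[\Phi_i(t,x)]+\int_0^{T-t}\E\big[W^i_r\,g(t+r,x+Z_r)\big]dr.
$$
Thus $\Lambda_0g$ is the right-hand side of \eqref{duhamel}, with $g$ in place of the nonlinear term.

\begin{lemma}\label{l1}
If $t\in[0,T)$ is such that
\begin{equation}\label{dom}
\int_0^{T-t}w(r)\,\gamma(t+r)\,dr<\infty,
\end{equation}
then $\partial_i\Lambda_0g(t,x)=\Lambda_ig(t,x)$ for all $x\in\real^d$ and $i=1,\ldots,d$.
\end{lemma}

\begin{proof}
Since $w\geq w(T)>0$ on $(0,T]$, all of $\Lambda_0g(t,x),\ldots,\Lambda_dg(t,x)$ are defined. For $\psi\in L^\infty(\real^d)$ and $\sigma>0$, differentiation of the Gaussian density gives
$$
\partial_i\,\E\big[\psi(x+\sqrt\sigma N)\big]
=\int_{\real^d}\psi(y)\frac{y_i-x_i}{\sigma}\frac{e^{-\Vert y-x\Vert^2/(2\sigma)}}{(2\pi\sigma)^{d/2}}dy
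=\E\Big[\psi(x+\sqrt\sigma N)\frac{N_i}{\sqrt\sigma}\Big].
$$
We use this formula conditionally on $S$. For $(\psi,\sigma)=(\phi,S_{T-t})$ we may subtract $\phi(x)$ from $\psi$ on the right because $\E[N_i]=0$, so the derivative equals $\E[\Phi_i(t,x)\mid S]$ and is bounded by $a_1$. For $(\psi,\sigma)=(g(t+r,\cdot),S_r)$ the derivative is bounded by $\gamma(t+r)\E[|N_1|]/\sqrt{S_r}$, which is integrable for $dr\otimes d\Prob$ by \eqref{dom}. Neither bound depends on $x$, so we may differentiate under the remaining integrals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $u_i(t,x):=\E[\cH_{t,x,i}]$ and $g:=f(\cdot,\cdot,u_0,\ldots,u_m)$. By \eqref{IC} and independence of the factors in \eqref{G}, the variable $G(s,y)$ is integrable with mean $g(s,y)$. Fubini's theorem applied to \eqref{root} therefore yields
\begin{equation}\label{system}
u_i=\Lambda_ig,\qquad i=0,\ldots,m_0,
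\end{equation}
with absolutely convergent integrals. If $m_0=0$, this is the theorem. If $m_0\geq1$, it is enough to check \eqref{dom} for every $t$, since Lemma~\ref{l1} then gives $u_i=\partial_iu$ and the relation $u=\Lambda_0g$ becomes \eqref{duhamel}.

Now $\gamma(s)\leq\E[\sup_y|G(s,y)|]$, so \eqref{key} with $p=1$ shows that
\begin{equation}\label{lower}
\int_0^{T-t}\E[|W^i_r|]\,\gamma(t+r)\,dr\leq\E\Big[\sup_x|\cH_{t,x,i}|\Big]<\infty,\qquad i=0,\ldots,m.
\end{equation}
If $m\geq1$, the case $i=1$ is \eqref{dom}, and the proof is complete.

\medskip

There remains the case $m=0<m_0$, in which we represent derivatives although none occurs in the equation. It is not needed for Theorem~\ref{t0}. By \eqref{lower} with $i=0$ and $t=0$, we have $|u|\leq|\phi|_\infty+\int_0^T\gamma(s)ds<\infty$, so $g=f(\cdot,\cdot,u)$ is bounded. Hence \eqref{dom} follows from the alternative
\begin{equation}\label{alt}
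g=0\ \mbox{ a.e.}\qquad\mbox{or}\qquad\int_0^Tw(r)\,dr<\infty,
\end{equation}
which we prove by the usual argument for Steinhaus' theorem on difference sets. By absolute convergence in \eqref{system}, the function
$$
J(t,x):=\int_0^{T-t}\E\big[|W^1_r\,g(t+r,x+Z_r)|\big]dr
$$
is finite everywhere. Unless $g=0$ a.e., there is thus an integer $n$ for which the set $B:=\{(t,x):\Vert x\Vert\leq n,\ J\leq n,\ |g|\geq1/n\}$ has Lebesgue measure $|B|\in(0,\infty)$. By continuity of translations in $L^1$, there is $\delta\in(0,T)$ such that $|B\cap(B-(r,z))|\geq|B|/2$ whenever $0\leq r\leq\delta$ and $\Vert z\Vert\leq\delta$. Consequently,
$$
n|B|\geq\int_BJ\geq\frac1n\int_0^T\E\Big[|W^1_r|\,\big|B\cap(B-(r,Z_r))\big|\Big]dr
\geq\frac{|B|}{2n}\int_0^\delta\E\big[|W^1_r|\one_{\{\Vert Z_r\Vert\leq\delta\}}\big]dr.
$$
On $\{\Vert Z_r\Vert>\delta\}$ we have $|W^1_r|\leq\Vert N\Vert^2/\delta$. It follows that $\int_0^\delta w(r)dr\leq2n^2+d$, which proves \eqref{alt} because $w$ is non-increasing.
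\end{proof}

The Lipschitz property of $\phi$ entered this proof only through the bound $a_1$ in Lemma~\ref{l1}. When $w$ is finite on $(0,T]$, as in the stable case, that bound can be replaced by $2|\phi|_\infty/\sqrt{S_{T-t}}$, and Theorem~\ref{t1} holds for every bounded Borel $\phi$. The proof also gives some information on the hypotheses.

\begin{prop}\label{p1}
\begin{itemize}
\item[i)] If $m\geq1$, then \eqref{IC} implies \eqref{IC2} with $m_0=d$.
\item[ii)] If \eqref{IC}--\eqref{IC2} hold with $m_0\geq1$, then either $\eta$ satisfies \eqref{cd}, or the nonlinear term $f(\cdot,\cdot,u,\partial_1u,\ldots,\partial_mu)$ vanishes almost everywhere.
\end{itemize}
\end{prop}

\begin{proof}
$(i)$ For $p=1$, the first term in \eqref{key} is at most $a_1$, and the integral is the same for all $i\geq1$.
$(ii)$ The proof of \eqref{alt} used only $m_0\geq1$, and we conclude by \eqref{intw}.
\end{proof}

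\section{$L^p$ bounds}\label{s4}

We now use \eqref{key} as an upper bound. Given $p\geq1$ and $m_0\in\{m,\ldots,d\}$, set
$$
\kappa_p(T):=\max_{0\leq i\leq m_0}\int_0^T\frac{\E[|W^i_r|^p]}{\rho(r)^{p-1}}\,dr,
\qquad
Q_p(R):=\sum_{l\in\cL_m}\frac{|c_l|_\infty^p}{q_l^{p-1}}R^{|l|}.
$$
When $T$ varies, the coefficients and their norms are those given on a fixed interval $[0,T_0]$, and $T\leq T_0$.

\begin{theorem}\label{t2}
If $R>0$ satisfies
\begin{equation}\label{R}
\frac{a_p}{\overline F(T)^{p-1}}+\kappa_p(T)\,Q_p(R)\leq R,
\end{equation}
then
\begin{equation}\label{bound}
\E\Big[\sup_{x\in\real^d}|\cH_{t,x,i}|^p\Big]\leq R,\qquad t\in[0,T),\quad i=0,\ldots,m_0.
\end{equation}
In particular, \eqref{bound} holds with $R=a_p+1$ for all sufficiently small $T$ if
\begin{equation}\label{cp}
\int_0^{T_0}\frac{dr}{\rho(r)^{p-1}}<\infty
\qquad\mbox{and}\qquad
\int_0^{T_0}\!\!\int_0^\infty\frac{e^{-r\eta(\lambda)}}{\rho(r)^{p-1}}\lambda^{p/2-1}\,d\lambda\,dr<\infty.
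\end{equation}
The second condition can be dropped when $m_0=0$. For $p=1$, \eqref{cp} is equivalent to \eqref{cd}.
\end{theorem}

\begin{proof}
Let $\cH^{[n]}_{t,x,i}$ equal $\cH_{t,x,i}$ if the tree has at most $n$ generations, and $0$ otherwise. Define $G^{[n]}$ from $\cH^{[n]}$ as in \eqref{G}. A tree has at most $n+1$ generations exactly when the subtree of each child of the root has at most $n$. Hence \eqref{root}, and with it \eqref{key}, holds for the pair $(\cH^{[n+1]},G^{[n]})$.

The bound \eqref{bound} is true for $\cH^{[0]}=0$. If it is true for $\cH^{[n]}$, then by independence of the subtrees,
$$
\E\Big[\sup_y|G^{[n]}(s,y)|^p\Big]\leq\sum_{l\in\cL_m}q_l\frac{|c_l|_\infty^p}{q_l^p}R^{|l|}=Q_p(R),\qquad s\in[0,T),
$$
so it is true for $\cH^{[n+1]}$ by \eqref{leaf}, \eqref{key} and \eqref{R}. Monotone convergence gives \eqref{bound}.

By \eqref{mom}, the conditions \eqref{cp} imply $\kappa_p(T_0)<\infty$, and the first one suffices if $m_0=0$. The left-hand side of \eqref{R} then tends to $a_p$ as $T\to0$, so that $R=a_p+1$ is admissible for small $T$. The last assertion follows from \eqref{intw}.
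\end{proof}

\begin{proof}[Proof of Theorem~\ref{t0} and Corollary~\ref{c0}]
Take $p=1$ and $m_0=m$, with any $\rho$ and $q$. Theorem~\ref{t2} gives \eqref{IC} whenever \eqref{R} holds, hence for small $T$ under \eqref{cd}, and Theorem~\ref{t1} provides the solution. For $\eta(\lambda)=(2\lambda)^{\alpha/2}$, the substitution $\lambda=\xi^2/2$ in \eqref{mom} yields
$$
w(r)=\frac2\pi\int_0^\infty e^{-r\xi^\alpha}d\xi=\frac{2\Gamma(1/\alpha)}{\pi\alpha}\,r^{-1/\alpha}.
$$
Since $a_1\leq\max\{|\phi|_\infty,L\sqrt d\}$ by the Cauchy--Schwarz inequality, the condition of Corollary~\ref{c0} implies \eqref{R}.
\end{proof}

\subsubsection*{Existence without trees}

A reader who wants only Theorem~\ref{t0} can deduce it from Lemma~\ref{l1} and \eqref{leaf}, neither of which involves trees. We apply the classical contraction argument to the source term instead of the solution, so that no regularity has to be preserved by the iteration. Let $R:=a_1+1$ and $\kappa:=\max\{T,\int_0^Tw(r)dr\}$. Under \eqref{cd}, we have $\kappa Q_1(R)\leq1$ and $\kappa Q_1'(R)<1$ for small $T$. On the complete metric space of Borel functions $g$ with $|g|_\infty\leq Q_1(R)$,
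$$
|\Lambda_ig|_\infty\leq a_1+\kappa Q_1(R)\leq R
\qquad\mbox{and}\qquad
|\Lambda_ig-\Lambda_i\tilde g|_\infty\leq\kappa\,|g-\tilde g|_\infty.
$$
Hence $g\mapsto f(\cdot,\cdot,\Lambda_0g,\ldots,\Lambda_mg)$ maps this space into itself, with Lipschitz constant at most $\kappa Q_1'(R)<1$. If $g$ is its fixed point, then $u:=\Lambda_0g$, with $u(T,\cdot):=\phi$, satisfies \eqref{duhamel} by Lemma~\ref{l1}.

\end{document}
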